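\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bw}{{\textstyle\bigwedge\nolimits}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ker}{Ker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title[Universal Secant Varieties of Grassmannians]
{Universal Secant Varieties of Grassmannians and Grassmann Cone Preserving Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An element of $\bigwedge^pk^n$ is known to be decomposable if all its images in
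$\bigwedge^2k^4$ under Grassmann cone preserving maps are. We prove that, in
characteristic zero, it is a sum of $r$ decomposable elements if all its images in
$\bigwedge^{2r}k^{4r}$ are, and that $2r$ is optimal for every $r$. For limits of
such sums the space $\bigwedge^mk^{2m}$ with $m=4r^2-5r+3$ suffices, and
$m=r^3+r^2+2r$ suffices in every characteristic. This makes the theorem of Draisma
and Eggermont on secant varieties of Grassmannians effective. We also characterize
the sums of $r$ tau functions of the KP hierarchy by a single condition with
parameters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sums of Decomposable Elements}
In what follows $k$ is an algebraically closed field, $V$ is an $n$-dimensional
vector space over $k$, and $r\ge1$. We write $[N]=\{1,\dots,N\}$.
The elements $v_1\wedge\cdots\wedge v_p$ of $\bw^pV$, zero included, are called
\textit{decomposable}, and they form the \textit{Grassmann cone}. The \textit{rank}
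of $\omega\in\bw^pV$ is the least number of decomposable elements with sum $\omega$.
The Zariski closure $\sigma_r(\bw^pV)$ of the set of elements of rank at most $r$
is the cone over the \textit{$r$th secant variety} of the Grassmannian. The
\textit{border rank} of $\omega$ is the least $r$ with $\omega\in\sigma_r(\bw^pV)$.
A statement about ``(border) rank'' is to be read once for each of the two notions.

By Chevalley's theorem the set of elements of rank at most $r$ is constructible,
and neither notion changes under an extension of algebraically closed fields.
When $\omega$ has coefficients in an integral domain, we compute its (border) rank
over the algebraic closure of the field of fractions. A property holds for
\textit{general} points of an irreducible variety if it holds on a dense open
subset.

The \textit{support} of $\omega$ is the smallest subspace $U\subset V$ with
$\omega\in\bw^pU$. It is the column space of the matrix $(\omega_{iJ})$ of
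coordinates of $\omega$, with rows indexed by $i\in[n]$ and columns by the
$(p-1)$-subsets $J\subset[n]$. Hence its dimension is at most $rp$ if $\omega$ has
border rank at most $r$.

\subsection{Grassmann Cone Preserving Maps}
Following \cite{KPRS}, we call a linear map between two exterior powers a
\textit{GCP map} if it takes decomposable elements to decomposable elements. Such
a map cannot increase rank or border rank. Examples are the maps induced by linear
maps $V\to V'$, the multiplications $\omega\mapsto v\wedge\omega$, the
\textit{contractions} $\iota_x\colon\bw^pV\to\bw^{p-1}(\Ker x)$ for $x\in V^*$, and
the duality $\delta\colon\bw^pV\to\bw^{n-p}V^*$, which is defined up to a scalar.
Duality preserves (border) rank, as does any linear map which is injective on the
support. For $0\ne v\in V$ we have $\iota_v\delta\omega=\pm\delta(v\wedge\omega)$,
and this is the dual of the image of $\omega$ in $\bw^p(V/kv)$.

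A tuple $x=(x_1,\dots,x_N)$ in $V^*$ defines a linear map $\pi_x\colon V\to k^N$,
and we use the same symbol for the induced maps on exterior powers. Given also
$y=(y_1,\dots,y_{p-m})$ in $V^*$, we obtain a GCP map
\begin{equation}\label{Gxy}
G_{x,y}=\pi_x\circ\iota_{y_{p-m}}\circ\cdots\circ\iota_{y_1}\colon
\bw^pV\to\bw^mk^N.
\end{equation}
The coordinates of $G_{x,y}(\omega)$ are the values $\omega(y,x_I)$ of $\omega$,
viewed as an alternating form on $V^*$, where $I$ runs over the $m$-subsets of $[N]$.

\subsection{Motivation}
Kasman, Pedings, Reiszl and Shiota \cite{KPRS} proved that $\omega$ is decomposable
as soon as its images in $\bw^2k^4$ under all GCP maps are. Thus the Klein quadric
is a universal equation for Grassmannians. Their model was the KP hierarchy, whose
tau functions are characterized by one three-term identity with parameters
\cite{Miwa,TT}.

Draisma and Eggermont \cite{DE} showed that universality persists for secant
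varieties: for each $r$ there is one exterior power from which every
$\sigma_r(\bw^pk^n)$ is pulled back. They stress that their proof is not
constructive, and it gives no bound on the size of that exterior power. Later work
treats ideals and syzygies \cite{Laudone}, larger classes of varieties
\cite{Nekrasov}, and isotropic Grassmannians \cite{ST,CDEST}; see \cite{DK} for
ordinary tensors. To our knowledge no explicit bound valid for all $r$ has been
given. For fixed $p$ one is easily obtained from the dimension of the support, so
the difficulty is that $p$ and $n-p$ are both arbitrary.

We show in Theorem~\ref{thm:main} that the question whether $\omega$ has rank or
border rank at most $r$ is decided by its images in $\bw^mk^{2m}$, where
$$
m=\begin{cases}
2r&\text{for rank, if $\Char k=0$,}\\
4r^2-5r+3&\text{for border rank, if $\Char k=0$,}\\
r^3+r^2+2r&\text{for both, in any characteristic.}
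\end{cases}
$$
No $m<2r$ works for either notion, so the first value is exact. For $r=1$ the
first two values give back the Klein quadric. It follows that all $r$th secant
varieties of Grassmannians are cut out by equations of an explicitly bounded degree.
Finally we return to the KP hierarchy, and characterize the sums of $r$ tau
functions and their limits by a condition of Fay--Miwa type
(Theorem~\ref{thm:KP}).

All of this comes from one phenomenon: once $p$ is large compared with $r$, a
general contraction cannot lower the (border) rank to $r$. Instead of Noetherianity
arguments we use a linear space, built from a decomposition of $\iota_x\omega$,
whose elements all have (border) rank at most $r$, and we prove that it contains
$\omega$.

\section{Contractions and Rank}\label{sec:rank}

Let $U_1,\dots,U_r\subset V$ be subspaces of dimension $m$. We attach to them the
linear spaces
\begin{equation}\label{FN}
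\calF=\sum_{a=1}^rV\wedge\bw^mU_a\subset\bw^{m+1}V,\qquad
\calN=\sum_{a=1}^rV\wedge\bw^{m-1}U_a\subset\bw^mV.
\end{equation}
Every element of $\calF$ has rank at most $r$, while $\calN$ is a sum of $r$ tangent
spaces to the Grassmann cone. All contractions of an element of $\calF$ lie in
$\calN$, and we need a converse. It rests on the approximation method of Derksen and
Sidman \cite{DS}, whose argument we include for the case at hand.

\begin{lemma}\label{lem:DS}
Let $I_1,\dots,I_r$ be ideals generated by linear forms in a polynomial ring $S$
over an infinite field, and let $\mu_1,\dots,\mu_r\ge0$. Then
$J=\bigcap_aI_a^{\mu_a}$ is generated in degrees at most $\sum_a\mu_a$.
\end{lemma}

\begin{proof}
We prove by induction on $d=\sum_a\mu_a-1$ that the Castelnuovo--Mumford regularity
of $S/J$ is at most $d$. The case $d=-1$ is trivial. Discard the ideals with
$\mu_a=0$. Passing to the subring generated by the linear forms in $\sum_aI_a$, we
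may assume that this sum is the irrelevant ideal $\frakm$. Let $J_a$ be the ideal
obtained by lowering $\mu_a$ by one, so that $I_aJ_a\subset J$. It is enough to
apply the following claim to $M=S/J$ and $M_a=J_a/J$.

\textit{Let $M$ be a finitely generated graded module, generated in degrees at most
$d$, with graded submodules $M_a$ such that $I_aM_a=0$ and $\reg(M/M_a)\le d-1$.
Then $\reg M\le d$.}

This is clear if $S$ has no variables. Otherwise let $x$ be a general linear form.
The hypotheses pass to the module $M/xM$ over $S/xS$, so $\reg(M/xM)\le d$ by
induction on the number of variables. The kernel of $x$ on $M$ has finite length.
Hence the long exact sequences of local cohomology give $H^i_\frakm(M)_j=0$ for
$i\ge1$ and $i+j>d$, and $H^0_\frakm(M)_j=xH^0_\frakm(M)_{j-1}$ for $j>d$. But for
$j>d$ the space $H^0_\frakm(M)_{j-1}$ maps to zero in every $M/M_a$, so it is
annihilated by $\sum_aI_a=\frakm$. Thus $H^0_\frakm(M)_j=0$.
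\end{proof}

We carry this over to the exterior algebra through multilinear functions, in the
spirit of Gandini \cite{Gandini}.

\begin{lemma}\label{lem:division}
Suppose $\Char k=0$ and $m\ge2r$. If $\omega\in\bw^{m+1}V$ satisfies
$\iota_\xi\omega\in\calN$ for all $\xi\in V^*$, then $\omega\in\calF$.
\end{lemma}

\begin{proof}
Let $g\in\bw^{m+1}V^*$ annihilate $\calF$. We must show that $g(\omega)=0$.
In the ring of polynomial functions on $V^{m+1}$ let $I_a$ be the ideal of
$U_a^{m+1}$, and let $J=\bigcap_aI_a^2$. A multilinear function of some of the
$m+1$ vector arguments lies in $I_a^2$ exactly when it vanishes whenever all but
at most one of its arguments lie in $U_a$. In particular $g\in J$.

The ideal $J$ is homogeneous in each argument, and $g$ has degree $m+1>2r$. By
Lemma~\ref{lem:DS}, $g$ is therefore a sum of functions
$\xi(v_i)\,h(v_1,\dots,\widehat{v_i},\dots,v_{m+1})$ with $\xi\in V^*$ and $h\in J$
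multilinear. Antisymmetrizing gives $g=\sum_j\xi_j\wedge h_j$, where each
$h_j\in\bw^mV^*$ annihilates $\calN$. Hence
$g(\omega)=\sum_jh_j(\iota_{\xi_j}\omega)=0$.
\end{proof}

\begin{theorem}\label{thm:rank}
Suppose $\Char k=0$ and $p>2r$, and let $\omega\in\bw^pV$. If $\iota_x\omega$ has
rank at most $r$ for general $x\in V^*$, then $\omega$ has rank at most $r$.
\end{theorem}

\begin{proof}
Fix a basis $\xi_1,\dots,\xi_n$ of $V^*$. Let $K$ be the algebraic closure of the
rational function field $k(s_1,\dots,s_n)$, and let $x=\sum_is_i\xi_i$. Over $K$ we
can write
$$
\iota_x\omega=\eta_1+\cdots+\eta_r
$$
with decomposable $\eta_a$. Put $m=p-1$ and choose $m$-dimensional subspaces
$U_a\subset V_K$ with $\eta_a\in\bw^mU_a$. Since the characteristic is zero,
$\partial/\partial s_i$ extends to a derivation $\partial_i$ of $K$, which we apply
to coordinates. By the Leibniz rule $\partial_i\eta_a\in V_K\wedge\bw^{m-1}U_a$. As
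$\omega$ is defined over $k$, this gives
\begin{equation}\label{derivative}
\iota_{\xi_i}\omega=\partial_i\eta_1+\cdots+\partial_i\eta_r\in\calN
\qquad(i=1,\dots,n).
\end{equation}
Lemma~\ref{lem:division}, applied over $K$, shows that $\omega\in\calF$. So $\omega$
has rank at most $r$ over $K$, and hence over $k$.
\end{proof}

\section{Shifted Bases and Limits of Linear Spaces}

For border rank the subspaces $U_a$ move and may collide, and
Lemma~\ref{lem:division} gives no control over the limit. We replace it by counting
arguments.

\begin{defn}
Let $M\le\infty$. A family of vectors $w_I$, indexed by the $j$-subsets of $[M]$, is
\textit{exchangeable} if the dimension of the span of each finite subfamily is
unchanged by permutations of $[M]$. Order the $j$-subsets by declaring $I<J$ when the
largest element of their symmetric difference lies in $J$. The \textit{greedy basis}
$\calB$ consists of those $J$ for which $w_J$ is not in the span of the $w_I$ with
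$I<J$. A family of $j$-subsets is \textit{shifted} if it is closed under replacing an
element of a member by a smaller positive integer not in that member.
\end{defn}

The subsets of $[N]$ form an initial segment of this order. So the members of
$\calB$ contained in $[N]$ index a basis of the span of the $w_I$ with $I\subset[N]$.
Part (a) below is the permutation argument from the theory of algebraic shifting
\cite{BK}.

\begin{lemma}\label{lem:shifted}
\textup{(a)} The greedy basis of an exchangeable family is shifted.

\textup{(b)} A shifted family of $j$-sets with at least $s$ members has distinct
members $I_0,\dots,I_{s-1}$ with $\max I_i\le j+i$.

\textup{(c)} If a shifted family of $(m+1)$-sets has $s$ members with largest
element $m+q$, then it has at least $sq-\binom s2$ members contained in $[m+q]$.
\end{lemma}

\begin{proof}
(a) Let $i\in J$ and $i+1\notin J$, and let $\rho$ be the transposition of $i$ and
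$i+1$. It suffices to show that $J\notin\calB$ implies $\rho J\notin\calB$. By
exchangeability this follows if $I<J$ implies $\rho I<\rho J$. That is clear if $I$
and $J$ differ above $i+1$. Otherwise $i+1\notin I$. If $i\notin I$, then $i+1$ is
the largest element of the symmetric difference of $\rho I$ and $\rho J$, and it lies
in $\rho J$. If $i\in I$, then $\rho$ does not change the symmetric difference.

(b) Define the weight of $I$ as the sum of its elements minus $\binom{j+1}2$. It is
at least $\max I-j$. A shifted family with a member of weight $w>0$ has one of
weight $w-1$, so it suffices to list the members by increasing weight.

(c) Removing $m+q$ from the members with that largest element gives a shifted
family of $m$-sets. Choose $I_0,\dots,I_{s-1}$ in it as in (b). The sets
$I_i\cup\{l\}$ with $m+i<l\le m+q$ are distinct members of the original family.
\end{proof}

Call a closed subvariety $X\subset V^*$ \textit{spanning} if it is irreducible and
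spans $V^*$ linearly. The main examples are $V^*$ itself and the moment curve. If
$U\subset V$ has dimension at most $N$, then $\pi_z$ is injective on $U$ for general
$z\in X^N$. Given a subspace $F\subset\bw^jV$ and a general $z\in X^n$, the
restrictions to $F$ of the functionals $z_I=z_{i_1}\wedge\cdots\wedge z_{i_j}$ form
an exchangeable family, because $X^n$ is irreducible and stable under permutations.
We denote its greedy basis by $\calB(F)$. Then
\begin{equation}\label{count}
\#\{I\in\calB(F)\mid I\subset[N]\}=\dim\pi_{(z_1,\dots,z_N)}F,
\end{equation}
and $F\subset F'$ implies $\calB(F)\subset\calB(F')$.

Similarly, we call an alternating array $\theta=(\theta_I)$, indexed by the
$q$-subsets of $[M]$, \textit{exchangeable} if the ranks of all finite submatrices of
$(\theta_{iJ})$ are unchanged by permutations of $[M]$. For general $z\in X^M$, both
$\pi_z\omega$ and its dual are exchangeable.

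\begin{lemma}\label{lem:support}
Let $\theta$ be exchangeable of degree $q\ge2$, with $M\ge q+2s$. If the restriction
of $\theta$ to the indices in $[q+2s]$ has a support of dimension at most $s$, then
the whole matrix $(\theta_{iJ})$ has rank at most $s$.
\end{lemma}

\begin{proof}
Suppose not. The columns form an exchangeable family, so by
Lemma~\ref{lem:shifted} there are $s+1$ independent columns indexed by subsets of
$[q-1+s]$. Choosing $s+1$ rows gives a nonzero minor which involves at most $q+2s$
indices. A permutation moves them into $[q+2s]$, a contradiction.
\end{proof}

Now let $\calO=k[[\ve]]$ and $L=k((\ve))$. If $W$ is a finite-dimensional vector
space over $k$ and $\calW\subset W_L$ is an $L$-subspace, we write $\lim\calW\subset W$
for the reduction of $\calW\cap W_\calO$ modulo $\ve$. It has the same dimension as
$\calW$, and $\pi(\lim\calW)\subset\lim\pi\calW$ for every linear map $\pi$ defined
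over $k$.

Let $\eta\in\bw^mV$ have border rank exactly $r$. By the curve selection lemma there
are decomposable $\eta_a\in\bw^mV_L$ such that
\begin{equation}\label{approx}
\eta_1+\cdots+\eta_r\in\eta+\ve\,\bw^mV_\calO.
\end{equation}
Let $U_a\subset V_L$ be the support of $\eta_a$, form $\calF$ and $\calN$ over $L$ as
in \eqref{FN}, and put
\begin{equation}\label{EF}
E=\lim\sum_aL\eta_a,\qquad F=\lim\calF.
\end{equation}
If instead we are interested in rank and $\eta$ has rank exactly $r$, we make the
same definitions with $\eta_a\in\bw^mV$ and $\sum_a\eta_a=\eta$.

\begin{lemma}\label{lem:F}
We have $\eta\in E$, $\dim E=r$ and $V\wedge E\subset F$. Every element of $F$ has
(border) rank at most $r$. If $\pi\colon V\to k^{m+q}$ is linear, then
$\dim\pi F\le rq$.
\end{lemma}

\begin{proof}
The $\eta_a$ are linearly independent, since otherwise $\eta$ would have smaller
(border) rank. The equations of $\sigma_r$ vanish on $\calF$, hence on $F$; in the
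case of rank, $F=\sum_aV\wedge\eta_a$. Each space $L^{m+q}\wedge\pi\eta_a$ has
dimension $q$ or $0$, so $\dim\pi\calF\le rq$. The remaining assertions are immediate.
\end{proof}

\section{Contractions and Border Rank}

Our first result holds in all characteristics, and it uses only the contractions by
points of a spanning variety.

\begin{theorem}\label{thm:anychar}
Let $p>r^3+r^2+2r$, let $\omega\in\bw^pV$, and let $X\subset V^*$ be spanning. If
$\iota_x\omega$ has (border) rank at most $r$ for general $x\in X$, then so does
$\omega$.
\end{theorem}

\begin{proof}
If $\iota_x\omega=0$ on $X$ then $\omega=0$. So, lowering $r$ if necessary, we may
assume that the general contraction has (border) rank exactly $r$. Put
$$
m=p-1,\qquad q_0=\binom{r+1}2+1,\qquad N=m+q_0.
$$
The hypothesis on $p$ says that $N\ge q_0+2rq_0$.

We first show that for general $(x,z_1,\dots,z_N)\in X^{N+1}$ there is $v\in k^N$ with
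\begin{equation}\label{window}
\pi_z\omega=v\wedge\pi_z\iota_x\omega.
\end{equation}
Give $x$ the index $0$, and consider
$\alpha=\pi_{(x,z)}\omega=e_0\wedge\pi_z\iota_x\omega+\pi_z\omega\in\bw^pk^{N+1}$.
Its dual $\theta$ is exchangeable of degree $q_0$. The restriction of $\theta$ to the
indices $1,\dots,N$ is, up to a scalar, the dual of $\pi_z\iota_x\omega$. So this
restriction has a support of dimension at most $rq_0$. By Lemma~\ref{lem:support}
the matrix $(\theta_{iJ})$ has rank at most $rq_0<N+1$. Some row is thus a
combination of the others, and by exchangeability row $0$ is. This means that
$(e_0+v)\wedge\alpha=0$ for some $v\in k^N$. The terms containing $e_0$ give
\eqref{window}.

If $N\ge n$, then $\pi_z$ has a left inverse. Applying it to \eqref{window} gives
$\omega\in V\wedge\iota_x\omega$, and we are done. So let $N<n$. Fix a general
$x\in X$, and let $E$ and $F$ be attached to $\eta=\iota_x\omega$ as in \eqref{EF}.
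By Lemma~\ref{lem:F} it suffices to prove that $\omega\in F$. Suppose not, and let
$F'=F+k\omega$.

Only now do we choose a general $z\in X^n$. It is a basis of $V^*$, and its first $N$
members satisfy \eqref{window}. Write $\pi_q=\pi_{(z_1,\dots,z_{m+q})}$. We have
$\calB(F')=\calB(F)\cup\{J\}$ for one new set $J$. Since $V\wedge\eta\subset F$,
equation \eqref{window} gives $\pi_{q_0}F'=\pi_{q_0}F$. Hence $\max J=m+q$ with
$q>q_0$, by \eqref{count}.

The number of members of $\calB(F)$ with largest element $m+q$ is the dimension of
the kernel of the projection $\pi_qF\to\pi_{q-1}F$. As $V\wedge E\subset F$, this
kernel contains $e_{m+q}\wedge\pi_{q-1}E$. The $r$ members of $\calB(E)$ lie in
$[m+r-1]$ by Lemma~\ref{lem:shifted}(b), so $\pi_{q-1}E$ has dimension $r$. Together
with $J$, we get at least $r+1$ members of $\calB(F')$ with largest element $m+q$.
Lemmas~\ref{lem:shifted}(c) and~\ref{lem:F} now give
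$$
(r+1)q-\binom{r+1}2\le\dim\pi_qF'\le rq+1.
$$
This says that $q\le q_0$, a contradiction.
\end{proof}

In characteristic zero, differentiation lowers the bound from cubic to quadratic.

\begin{theorem}\label{thm:border}
Suppose $\Char k=0$ and $p>4r^2-5r+3$, and let $\omega\in\bw^pV$. If $\iota_x\omega$
has border rank at most $r$ for general $x\in V^*$, then so does $\omega$.
\end{theorem}

\begin{proof}
Again we may assume that the general contraction has border rank exactly $r$. Put
$m=p-1$, so that
\begin{equation}\label{mbound}
m\ge(r-1)(4r-1)+2.
\end{equation}
Let $K$, $x$ and $\partial_i$ be as in the proof of Theorem~\ref{thm:rank}. We take
$K$ as the ground field, so that $\calO=K[[\ve]]$ and $L=K((\ve))$, and we choose
\eqref{approx} for $\eta=\iota_x\omega$. Applied to each coefficient of a series,
$\partial_i$ is a derivation of $L$ which preserves $\ve\calO$. Differentiating
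\eqref{approx} as in \eqref{derivative}, we find
\begin{equation}\label{inN}
\iota_\xi\omega\in\lim\calN\qquad\text{for all }\xi\in V_K^*.
\end{equation}
It suffices to prove that $\omega\in F$. Suppose not, and let $F'=F+K\omega$.

Choose a general basis $z_1,\dots,z_n$ of $V_K^*$; in particular
$z_{[m]}(\eta_a)\ne0$ for all $a$. Write $\calB(F')=\calB(F)\cup\{J\}$. By Nakayama's
lemma the $z_I$ with $I\in\calB(F)$ restrict to a basis of the dual of the lattice
$\calF\cap\bw^{m+1}V_\calO$. So there are $c_I\in\calO$ such that
$$
g=z_J-\sum_{I\in\calB(F)}c_Iz_I
$$
annihilates $\calF$. Its reduction $\bar g$ modulo $\ve$ vanishes on $F$. It does not
vanish on $F'$, because the $z_I$ with $I\in\calB(F')$ are independent there. Thus
$\bar g(\omega)\ne0$.

We claim that $g\in\bw^{m+1}Z$ for a direct summand $Z\subset V_\calO^*$ of rank at
most $m+4r-1$ which contains $z_1,\dots,z_m$. If $n\le m+2r$, take $Z=V_\calO^*$.
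Otherwise let $\calC$ be the family of $m$-sets $C\subset[m+2r]$ with
$C\cup\{m+2r+1\}\in\calB(F')$. If $\calC$ had $2r$ members,
Lemmas~\ref{lem:shifted}(c) and~\ref{lem:F} would give
$$
2r(2r+1)-\binom{2r}2\le r(2r+1)+1,
$$
which is false. So $|\calC|\le2r-1$. No member of $\calB(F')$ has two elements above
$m+2r$, for shifting it would put the $2r+1$ sets $[m-1]\cup\{m+j\}$, $0\le j\le2r$,
into $\calC$. Therefore each member not contained in $[m+2r]$ has the form
$C\cup\{l\}$ with $C\in\calC$. Collecting terms, we obtain
$$
g=g_0+\sum_{C\in\calC}z_C\wedge\xi_C,
$$
where $g_0$ involves only $z_1,\dots,z_{m+2r}$, and $\xi_C\in V_\calO^*$. Let $Z$ be
the saturation of the span of $z_1,\dots,z_{m+2r}$ and the $\xi_C$. This proves the
claim.

Let $Y$ be the dual of $Z$, a quotient of $V_\calO$. The image $\bar U_a$ of $U_a$ in
$Y_L$ has dimension $m$ and codimension at most $4r-1$. By \eqref{mbound} the
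intersection of the $\bar U_a$ has dimension at least two. So $Y$ has an
$\calO$-basis $u_1,u_2,\dots$ such that $u_1$ and $u_2$ lie in every $\bar U_a$. Let
$\zeta_1,\zeta_2,\dots$ be the dual basis of $Z$. Sorting the terms of $g$ by their
smallest index, we write
$$
g=\sum_i\zeta_i\wedge h_i,\qquad h_i\in\bw^mZ,
$$
where $h_1=\iota_{u_1}g$, and where $h_i$ involves neither $\zeta_1$ nor $\zeta_2$ for
$i\ge2$.

Each $h_i$ annihilates $Y_L\wedge\bw^{m-1}\bar U_a$. For $i\ge2$ this holds because
$\bw^{m-1}\bar U_a$ is spanned by multiples of $u_1$ and multiples of $u_2$. For $i=1$
it holds because $u_1\wedge\bw^{m-1}\bar U_a\subset\bw^m\bar U_a$ and $g$ annihilates
$Y_L\wedge\bw^m\bar U_a$. Hence $h_i$ annihilates $\calN$, and its reduction $\bar h_i$
annihilates $\lim\calN$. By \eqref{inN},
$$
\bar g(\omega)=\sum_i\bar h_i(\iota_{\bar\zeta_i}\omega)=0,
$$
which is a contradiction.
\end{proof}

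\section{Determining Rank and Border Rank Using GCP Maps}

We can now apply the contraction theorems to $\omega$ and then to its dual.

\begin{theorem}\label{thm:main}
Let $r$ and $m$ satisfy one of the following conditions:
\begin{enumerate}
\item $\Char k=0$ and $m\ge2r$, in the case of rank;
\item $\Char k=0$ and $m\ge4r^2-5r+3$, in the case of border rank;
\item $m\ge r^3+r^2+2r$, in either case.
\end{enumerate}
Then for all $p$ and $n$, an element $\omega\in\bw^pk^n$ has (border) rank at most $r$
if and only if $G(\omega)$ has (border) rank at most $r$ for every GCP map
$G\colon\bw^pk^n\to\bw^mk^{2m}$. If $p\ge m$ and $n-p\ge m$, it is enough to test the
map $G_{x,y}$ of \eqref{Gxy}, with $N=2m$, for general $(x,y)$.
\end{theorem}

\begin{proof}
The ``only if'' part is clear. Enlarging the vector space, and multiplying $\omega$
by a new basis vector, are GCP maps with GCP left inverses. So for the converse we
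may assume that $p\ge m$ and $n-p\ge m$.

Suppose that $\omega$ has (border) rank greater than $r$. If $p>m$, then the same is
true of its general contraction, by Theorem~\ref{thm:rank}, \ref{thm:border}
or~\ref{thm:anychar}. After $p-m$ general contractions $y_1,\dots,y_{p-m}$ we reach an
element $\omega'\in\bw^mV'$ of (border) rank greater than $r$, where
$V'=\bigcap_j\Ker y_j$ has dimension at least $2m$.

If $\dim V'>2m$, then $\delta\omega'$ has degree greater than $m$. The same theorems
show that the image of $\omega'$ in $\bw^m(V'/kv)$ has (border) rank greater than $r$
for general $v\in V'$. Repeating this, we see that a general surjection
$V'\to k^{2m}$ keeps the (border) rank above $r$. The set of $(x,y)$ for which
$G_{x,y}(\omega)$ has (border) rank greater than $r$ is therefore dense. Being
constructible, it contains a dense open set.
\end{proof}

The value in condition (1) is the best possible.

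\begin{theorem}\label{thm:sharp}
Let $\omega\in\bw^2k^{2r+2}$ be nondegenerate, so that it has rank and border rank
$r+1$. If $m<2r$, then $G(\omega)$ has rank at most $r$ for every GCP map
$G\colon\bw^2k^{2r+2}\to\bw^mk^{2m}$.
\end{theorem}

\begin{proof}
A linear space of decomposable elements of $\bw^mk^{2m}$ has dimension at most
$m+1\le2r$. For $a\ne0$, the space $a\wedge k^{2r+2}$ consists of decomposable
elements and has dimension $2r+1$. Hence $G(a\wedge b)=0$ for some $b$ independent of
$a$.

Consider the symplectic form on $k^{2r+2}$ inverse to $\omega$. If $a$ and $b$ are not
orthogonal, then $\omega$ is a multiple of $a\wedge b$ plus $r$ decomposable elements,
and we are done. If they are orthogonal, then $\omega$ is
$\beta=a\wedge a'+b\wedge b'$ plus $r-1$ decomposable elements, for suitable $a'$ and
$b'$. For $c\ne0$ the element $\beta+c^{-1}a\wedge b+c\,a'\wedge b'$ is decomposable,
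and so is its image $G(\beta)+c\,G(a'\wedge b')$. Since the Grassmann cone is closed,
$G(\beta)$ is decomposable.
\end{proof}

\begin{cor}\label{cor:degree}
Let $m=4r^2-5r+3$ if $\Char k=0$, and $m=r^3+r^2+2r$ otherwise. For all $p$ and $n$,
the variety $\sigma_r(\bw^pk^n)$ is cut out set-theoretically by polynomials of degree
at most $(m+1)^{r(m^2+1)}$.
\end{cor}

\begin{proof}
The Grassmann cone in $\bw^mk^{2m}$ is the closure of the set of vectors of maximal
minors of the matrices $(I_m\ A)$, multiplied by arbitrary scalars. So
$\sigma_r(\bw^mk^{2m})$ is the closure of the image of a polynomial map of degree at
most $m+1$ in $r(m^2+1)$ variables. By B\'ezout's inequality its degree is at most
$(m+1)^{r(m^2+1)}$. An irreducible variety of degree $D$ is the zero set of
polynomials of degree at most $D$ \cite{Heintz}. Now pull these polynomials back,
using Theorem~\ref{thm:main}.
\end{proof}

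\section{Parameter Dependent Formulation}

In this section we fix
$$
m=r^3+r^2+2r,\qquad N=(2r+1)m.
$$
We first show that the arguments of $G_{x,y}$ can be confined to any spanning variety.
For the moment curve $\{(1,s,\dots,s^{n-1})\}$ this gives one GCP map depending
polynomially on $N+p-m$ scalar parameters, like the map which detects decomposability
in \cite[Section~5]{KPRS}.

\begin{theorem}\label{thm:params}
Let $p\ge m$ and let $X\subset V^*$ be spanning. Then $\omega\in\bw^pV$ has (border)
rank at most $r$ if and only if $G_{x,y}(\omega)\in\bw^mk^N$ does for general
$(x,y)\in X^N\times X^{p-m}$.
\end{theorem}

\begin{proof}
Suppose that $\omega$ has (border) rank greater than $r$. By
Theorem~\ref{thm:anychar}, so does $\omega'=\iota_{y_{p-m}}\cdots\iota_{y_1}\omega$
for general $y$. Assume that $\pi_x\omega'$ has (border) rank at most $r$ for general
$x\in X^N$. Its support then has dimension at most $rm$. Apply
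Lemma~\ref{lem:support}, with $q=m$ and $s=rm$, to $\pi_z\omega'$ for a general
$z\in X^M$ with $M\ge\max\{n,N\}$. It shows that the support of $\omega'$ has dimension
at most $rm\le N$. But then a general $\pi_x$ is injective on this support and
preserves (border) rank, a contradiction. The converse is clear.
\end{proof}

From now on $k=\CC$, and $x_i$, $y_j$ denote formal variables. We identify $\bw^pV$,
for $V\subset\CC[[x]]$, with a space of antisymmetric series in $p$ variables.

\begin{lemma}\label{lem:series}
Let $\omega\in\CC[[x_1,\dots,x_p]]$ be antisymmetric, with $p\ge m$. Suppose that
$$
\Psi=\sum_{I\subset[N],\ |I|=m}\omega(x_I,y_1,\dots,y_{p-m})\,e_I
$$
has (border) rank at most $r$. Then $\omega\in\bw^pV$ for a finite-dimensional
$V\subset\CC[[x]]$, and $\omega$ has (border) rank at most $r$.
\end{lemma}

\begin{proof}
Take infinitely many variables $x_1,x_2,\dots$, and put $\theta_I=\omega(x_I)$ for
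$|I|=p$. This array is exchangeable over the union of the fraction fields of the
rings $\CC[[x_1,\dots,x_M]]$, since permutations of the variables are automorphisms
of that field. For a set $A$ of indices let $S_A$ be the span of the columns of
$(\theta_{iJ})$ with $J\supset A$. Its dimension $d_j$ depends only on $j=|A|$.
Lemma~\ref{lem:support}, applied to the array $(\theta_{I\cup A})_I$ with $|A|=p-m$,
gives $d_{p-m}\le rm$.

Suppose that $d_j$ is finite for some $j$ with $1\le j\le p-2$. Let $|A|=j-1$, and fix
a set $B$ of $d_j$ indices disjoint from $A$. For $i\notin A\cup B$, the space
$S_{A\cup\{i\}}$ is the sum of the spaces $S_{A\cup\{i,b\}}$ with
$b\notin A\cup\{i\}$. Some $d_j$ of these suffice, and so by exchangeability those
with $b\in B$ do. Hence $S_A=\sum_{b\in B}S_{A\cup\{b\}}$, and $d_{j-1}\le d_j^2$. It
follows that $d_0$ is finite.

Expand $\omega$ in monomials in $x_2,\dots,x_p$, and let $V\subset\CC[[x]]$ be the span
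of the coefficients, which are series in $x_1$. Suppose that $d$ of these
coefficients $f_1,\dots,f_d$ are independent. Choose disjoint $(p-1)$-sets
$J_1,\dots,J_d$ avoiding $[d]$. The minor $\det(\theta_{iJ_j})_{i,j\le d}$ is then
nonzero, because $\det(f_j(x_i))$ is one of its coefficients. Thus $\dim V\le d_0$,
and $\omega\in\bw^pV$ by antisymmetry.

Evaluation at $x$ is a point of $V^*$ with coordinates in $\CC[[x]]$. Let
$X\subset V^*$ be the variety defined by the polynomial relations among these
coordinates. It is irreducible and satisfies no linear equation, so it is spanning.
Since $\CC[[x]]^{\otimes M}$ embeds in $\CC[[x_1,\dots,x_M]]$, evaluation at independent
variables gives a generic point of $X^M$. So $\Psi$ is, up to a scalar, the value of
$G_{x,y}(\omega)$ at a generic point of $X^{N+p-m}$. Theorem~\ref{thm:params}
completes the proof.
\end{proof}

Let $\tau=\sum_\lambda c_\lambda s_\lambda(t)$ be a formal series in
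$t=(t_1,t_2,\dots)$, expanded in Schur polynomials. Write
$[x]=(x,x^2/2,x^3/3,\dots)$ for the Miwa shift and
$\Delta(x_1,\dots,x_p)=\prod_{i<j}(x_i-x_j)$. Then
$$
\omega_p:=\Delta(x_1,\dots,x_p)\,\tau([x_1]+\cdots+[x_p])
=\sum_{\ell(\lambda)\le p}c_\lambda\det\bigl(x_i^{\lambda_j+p-j}\bigr).
$$
The terms of degree less than $n$ in each variable form an element
$\omega_{p,n}\in\bw^p\CC^n$. Its coordinates are the $c_\lambda$ with $\lambda$ in the
$p\times(n-p)$ rectangle, and passing to a smaller rectangle is a GCP map. By Sato's
theorem \cite{Sato}, $\tau$ is a tau function of the KP hierarchy exactly when all
$\omega_{p,n}$ are decomposable; here we count $0$ as a tau function. Following
\cite{DE}, the \textit{$r$th secant variety of Sato's Grassmannian} consists of those
$\tau$ for which all $\omega_{p,n}$ have border rank at most $r$.

\begin{defn}
For a formal series $\tau$ let
$$
\Phi_\tau=\sum_{I\subset[N],\ |I|=m}
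\Delta(x_I)\,\tau\Bigl(t+\sum_{i\in I}[x_i]\Bigr)\,e_I\in\bw^mR^N,
$$
where $R$ is the ring of formal series in $t$ and $x_1,\dots,x_N$.
\end{defn}

\begin{theorem}\label{thm:KP}
The series $\tau$ is a sum of $r$ tau functions of the KP hierarchy if and only if
$\Phi_\tau$ has rank at most $r$. It lies in the $r$th secant variety of Sato's
Grassmannian if and only if $\Phi_\tau$ has border rank at most $r$, that is, if and
only if $P(\Phi_\tau)=0$ for all equations $P$ of $\sigma_r(\bw^m\CC^N)$.
\end{theorem}

\begin{proof}
For $p\ge m$ consider the substitution $t=[y_1]+\cdots+[y_{p-m}]$. A nonzero element
of $R$ stays nonzero under it for all large $p$, because the first $d$ power sums in
at least $d$ variables are algebraically independent. Let $\Psi_p$ be attached to
$\omega_p$ as in Lemma~\ref{lem:series}. Since
$$
\Delta(x_I,y)=\Delta(x_I)\,\Delta(y)\prod_{i\in I}\prod_j(x_i-y_j),
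$$
the substitution turns $\Phi_\tau$ into $\Psi_p$, up to a scalar and a rescaling of
the basis vectors. These do not affect (border) rank.

Suppose that all $\omega_{p,n}$ have border rank at most $r$. As $n\to\infty$, the
series $\Psi_p$ is a formal limit of images of $\omega_{p,n}$ under GCP maps. So every
equation $P$ of $\sigma_r$ vanishes at $\Psi_p$. Thus $P(\Phi_\tau)$ vanishes under
all our substitutions, and $P(\Phi_\tau)=0$. The same argument with the Pl\"ucker
relations shows that $\Phi_\tau$ is decomposable for a tau function. Since $\Phi_\tau$
is linear in $\tau$, both ``only if'' statements follow.

Conversely, suppose that $\Phi_\tau$ has (border) rank at most $r$. By
constructibility this is implied by finitely many polynomial equations and
inequations over $\CC$ which $\Phi_\tau$ satisfies. They survive the substitution for
large $p$, so $\Psi_p$ has (border) rank at most $r$ for large $p$. By
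Lemma~\ref{lem:series}, so does $\omega_p$, and hence so does every $\omega_{p,n}$.
This settles the case of border rank.

In the case of rank we must still solve the equations
$c_\lambda=c^{(1)}_\lambda+\cdots+c^{(r)}_\lambda$, together with the Pl\"ucker
relations for each $c^{(a)}$. Any finite set of these equations is solved by taking a
decomposition of $\omega_{p,n}$ for a large rectangle and extending its terms by
zero. A countable system of polynomial equations over $\CC$ has a solution if all its
finite subsystems do \cite{Lang}. So $\tau$ is a sum of $r$ tau functions.
\end{proof}

\section{Concluding Remarks}

We have shown that a single exterior power, of degree polynomial in $r$, governs sums
of $r$ decomposable elements in all the others. We close with two consequences and
with what remains open.

1.~In characteristic zero, every element of rank greater than $r$ owes this property
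to an image in $\bw^{2r}k^{4r}$. Any lower bound on the rank of an alternating tensor
can thus be certified in a number of variables linear in that bound. The degree $2r$
also appears, for a different reason, in the study of secant varieties of Veronese
varieties by Buczy\'nska and Buczy\'nski \cite{BB}.

2.~The polynomial-time membership test of \cite{DE} needs the unknown universal
exterior power to be built into it. For secant varieties, Theorem~\ref{thm:main}
supplies it. Moreover, when $p\ge m$ and $n-p\ge m$, the (border) rank of $\omega$ is
compared with $r$ by computing $\binom{2m}m$ values of $\omega$ at general arguments
and testing them against conditions which depend only on $r$ and the characteristic.
The number of values is independent of $p$ and $n$.

3.~For border rank in characteristic zero we have only placed the optimal $m$ between
$2r$ and $4r^2-5r+3$, and we do not know whether it is $2r$. Nor do we know whether
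$m=2r$ suffices for rank in positive characteristic, where the differentiation in
\eqref{derivative} is not available. All our statements are set-theoretic. Already
for $r=1$ the pulled back equations need not generate the ideal of the Grassmannian
\cite{DE}.

\end{document}
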